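\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathsf{d}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rem}{rem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal failure probabilities for norm estimation\\ with random rank-one vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $x$ is a Kronecker product of $d$ standard Gaussian vectors, then $\theta\|Ax\|_2$ bounds the norm of $A$ with high probability. We study the worst-case probability that this bound fails. For $d=2$, we show that it equals the probability that a product of two standard normal variables has magnitude below $1/\theta$. This holds for the spectral norm whenever $\theta\ge1$ and for the Frobenius norm whenever $\theta\ge2$, which covers all confidence levels of at least $41\%$. Neither the size nor the stable rank of $A$ enters. The analogous statement is proved for every $d$ once $\theta$ exceeds a threshold exponential in $d$. For all other values of $d$ and $\theta$, the worst case is determined up to a factor $1.08$ for the spectral norm and $\sqrt3$ for the Frobenius norm. For the trace estimator with any number of samples, it is determined up to a factor $e$.
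\end{abstract}

\section{Introduction}

This work deals with probabilistic upper bounds for the norm of a real matrix $A\neq0$ with $n=n_1\cdots n_d$ columns, obtained from products of $A$ with rank-one Gaussian vectors
\[
 x=x_1\otimes\cdots\otimes x_d,\qquad x_j\sim\mathcal N(0,I_{n_j})\ \text{independent}.
\]
Such products can be far cheaper than products with unstructured vectors. As $A$ is unknown, a user needs the probability of the failure $\|A\|>\theta\|Ax\|_2$ for the worst possible $A$.

There is a natural candidate. If $A$ has rank one and its right singular vector is itself a Kronecker product, then both the spectral and the Frobenius norm bound fail with probability
\[
 G_d(1/\theta),\qquad\text{where}\quad G_d(r):=\PP{|g_1\cdots g_d|\le r}
\]
and $g_1,\dots,g_d$ are independent standard normal variables. In particular, $G_2(r)=\frac2\pi\int_0^rK_0(s)\dd s$ with the modified Bessel function $K_0$. No bound valid for all $A$ can be smaller than $G_d(1/\theta)$. The question is whether some other matrix is worse.

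\paragraph{Existing work.}
For $d=1$ and $\theta\ge1$, no other matrix is worse. For the Frobenius norm this is a result of Sz\'ekely and Bakirov~\cite{SB03}. Their technique was carried over to trace estimation in~\cite{RSA15,Hal24}; see also the discussion of small-sample estimates in the survey~\cite{EKN26}.

For $d=2$, Bujanovi\'c and Kressner~\cite[Theorem 2.2]{BK21} proved that
\begin{equation}\label{eq:bk}
 \|A\|_2\le\theta\|Ax\|_2\quad\text{holds with probability at least }1-\tfrac2\pi\big(2+\ln(1+2\theta)\big)\theta^{-1}.
\end{equation}
Their corresponding bound for $\|A\|_F$ requires multiplying $\theta$ by $\|A\|_F/\|A\|_2$, which can be as large as $\sqrt n$. They suspected that this factor is unnecessary, and they raised the question of extending their results to $d>2$.

For general $d$, Hu and Paouris~\cite[Theorem 1.4]{HP24} allow isotropic log-concave factors $x_j$. If $A$ is an orthogonal projector of rank $p$ and $\theta>e^{cd}$, they bound the failure probability for the Frobenius norm by
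\[
 \min\{p,\,C^d\ln\theta\}\,\frac{(C\ln\theta)^{d-1}}{(d-1)!\,\theta},
\]
with unspecified constants $c,C$. In comparison, $G_d(1/\theta)\sim(2/\pi)^{d/2}(\ln\theta)^{d-1}/((d-1)!\,\theta)$ as $\theta\to\infty$. The candidate above is known to maximize the variance~\cite{MA23} and the integer moments~\cite{BKO26,CSX26} of $\|Ax\|_2^2/\|A\|_F^2$; related moment bounds appear in~\cite{Ahle20}. Positive moments, however, do not give failure probabilities that vanish as $\theta\to\infty$.

\paragraph{New results.}
We study the statement
\begin{equation}\label{eq:main}
 \|A\|_F\le\theta\|Ax\|_2\quad\text{holds with probability at least }1-G_d(1/\theta),
\end{equation}
which implies the same statement for $\|A\|_2$ and cannot be improved for either norm. We prove~\eqref{eq:main}
\begin{itemize}
 \item for $d=2$ and all $\theta\ge1$ if $\|A\|_F$ is replaced by $\|A\|_2$ (Theorem~\ref{tm:spectral});
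 \item for $d=2$ and all $\theta\ge2$ (Theorem~\ref{tm:frob}), which includes every $\theta$ for which~\eqref{eq:bk} is nontrivial;
 \item for all $d\ge3$ and $\ln\theta\ge100(d-1)$ (Theorem~\ref{tm:higher}).
\end{itemize}
For arbitrary $d$ and $\theta$, the failure probability is at most $\sqrt3\,G_d(1/\theta)$ for the Frobenius norm and $1.08\,G_d(1/\theta)$ for the spectral norm (Theorem~\ref{tm:factor}). Theorem~\ref{tm:trace} treats averages of several samples. We conjecture that~\eqref{eq:main} holds for all $d$ and all $\theta\ge1$, but we have not been able to prove this.

The result for $d=1$ cannot simply be applied to one factor after another, because it is false when the threshold exceeds the conditional mean. Our main tool, Lemma~\ref{lem:reduce}, replaces a factor by a single scalar variable at all thresholds. The loss incurred is governed by how far a partial trace of $A^TA$ is from having rank one. We keep the factor for which this distance is largest, and show that it yields a gain exceeding the losses.

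\section{Small-sample estimation}

Throughout, we set
\[
 B=A^TA/\|A\|_F^2,\qquad r=1/\theta,\qquad t=r^2,
\]
so that~\eqref{eq:main} follows from $\PP{x^TBx\le t}\le G_d(r)$. The variables $g,g_1,g_2,\dots$ are standard normal with density $\varphi$, and $\Ex$ is standard exponential. They are independent of each other and of $x$. We write $Y_j=g_1^2\cdots g_j^2$ and $Z_j=\sqrt{Y_j}$, with $Y_0=1$. As a mixture of dilations of $G_1$, the function $G_j$ is concave. Hence $G_j(ar)\le aG_j(r)$ for $a\ge1$.

For a symmetric positive semi-definite (SPSD) matrix $M$, let $\rem(M)=\trace(M)-\|M\|_2$ be the sum of all eigenvalues but the largest. It is monotone in the Loewner order $\preceq$. For $M\in\R^{n\times n}$, the partial trace $M_j\in\R^{n_j\times n_j}$ is the SPSD matrix with $x_j^TM_jx_j=\EE[x^TMx\mid x_j]$. We let $u_j$ be a dominant unit eigenvector of $B_j$ and set
\[
 \eps_j=\rem(B_j)=1-u_j^TB_ju_j .
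\]

The first lemma is the conditioning argument behind the moment bounds in~\cite{Ahle20,BKO26,CSX26}, stated for general convex functions.

\begin{lemma}\label{lem:convex}
Let $M\in\R^{n\times n}$ be SPSD and let $\chi:[0,\infty)\to[0,\infty)$ be convex. Then
\[
 \EE\chi(x^TMx)\le\EE\chi\big(Y_{d-1}\,x_d^TM_dx_d\big)\le\EE\chi\big(\trace(M)\,Y_d\big).
\]
Moreover, $\EE\chi(\sum_i\lambda_ig_i^2)$ is convex in $\lambda\ge0$ and increasing with respect to majorization.
\end{lemma}
\begin{proof}
The function $\lambda\mapsto\EE\chi(\sum_i\lambda_ig_i^2)$ is convex and symmetric, which gives the last claim and the case $d=1$. For fixed $x_2,\dots,x_d$, we have $x^TMx=x_1^T\tilde Mx_1$ with $\tilde M$ SPSD, and this form may be replaced by $g_1^2\trace(\tilde M)$. Now $\trace(\tilde M)=\EE[x^TMx\mid x_2,\dots,x_d]$ is an SPSD quadratic form in $x_2\otimes\cdots\otimes x_d$, and the step can be repeated.
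\end{proof}

The second lemma applies to the failure probability itself. For $1\le m<d$, define
\[
 W_j=\min\{g_j^2,1\}\,I+(g_j^2-1)_+\,u_ju_j^T,\qquad
 C=\trace_{1,\dots,m}\big[(W_1\otimes\cdots\otimes W_m\otimes I)B\big],
\]
where $\trace_{1,\dots,m}$ is the partial trace over the first $m$ factors.

\begin{lemma}\label{lem:reduce}
For every SPSD matrix $M\in\R^{n_j\times n_j}$ and every $s>0$,
\begin{equation}\label{eq:onestep}
 \PP{x_j^TMx_j\le s}\le\PP{\trace(W_jM)\le s}.
\end{equation}
With $z=x_{m+1}\otimes\cdots\otimes x_d$, it holds that $\PP{x^TBx\le t}\le\PP{z^TCz\le t}$.
\end{lemma}
\begin{proof}
Let $T=\trace(M)>0$. We have $\trace(W_jM)=g_j^2T$ if $g_j^2\le1$, and $\trace(W_jM)\le T+(g_j^2-1)\|M\|_2$ otherwise. The event on the right of~\eqref{eq:onestep} therefore contains $\{g_j^2\le s/T\}$ if $s\le T$, and $\{g_j^2\le1+(s-T)/\|M\|_2\}$ if $s>T$. Thus~\eqref{eq:onestep} follows from Lemma~\ref{lem:sb} in the appendix.

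Next, $\trace[(W_1\otimes\cdots\otimes W_{j-1}\otimes x_jx_j^T\otimes\cdots\otimes x_dx_d^T)B]$ is an SPSD quadratic form in $x_j$ when all other variables are fixed. By~\eqref{eq:onestep}, we may replace $x_jx_j^T$ by $W_j$ for $j=1,\dots,m$ in turn.
\end{proof}

The matrix $C$ is monotone in each $W_j$. Let $\bar B=\trace_{1,\dots,m}B$ and $\Omega=\{|g_1|\le1,\dots,|g_m|\le1\}$. From $W_j\succeq\min\{g_j^2,1\}I$ we obtain
\begin{equation}\label{eq:C1}
 C\succeq\prod_{j\le m}\min\{g_j^2,1\}\cdot\bar B,\qquad\text{and}\quad C=Y_m\bar B\ \text{ on }\Omega.
\end{equation}
We also have $W_j\succeq g_j^2u_ju_j^T$. Since commuting orthogonal projectors satisfy $\prod P_j\succeq I-\sum(I-P_j)$, it follows that
\begin{equation}\label{eq:C2}
 \trace(C)\ge\Big(1-\sum_{j\le m}\eps_j\Big)Y_m,\qquad
 u_d^TCu_d\ge\Big(1-\sum_{j\le d}\eps_j\Big)Y_{d-1}\ \text{ if }m=d-1.
\end{equation}

\subsection{One-sample estimation: Spectral norm for two factors}

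We will use the function
\[
 \phi(q)=\PP{g^2q\le t}=G_1(r/\sqrt q),\qquad \kappa(q):=-\phi'(q)=rq^{-3/2}\varphi(r/\sqrt q),
\]
which is concave on $[0,t/3]$ and convex on $[t/3,\infty)$. Replacing $\phi$ on $[0,t/3]$ by its tangent at $t/3$ gives a convex majorant $\bar\phi$. The difference $\bar\phi-\phi$ is convex on $[0,t/3]$ and takes the value $G_1(\sqrt3)+\sqrt3\varphi(\sqrt3)-1<0.071$ at zero. As $\phi\ge G_1(\sqrt3)>0.91$ on this interval, we get
\begin{equation}\label{eq:phibar}
 \phi(q)\le\bar\phi(q)\le\phi(q)+0.071\,(1-3q/t)_+\le1.08\,\phi(q).
\end{equation}
Because $g\sqrt{2\Ex}$ has the standard Laplace distribution, $\EE\phi(\Ex)=1-e^{-\sqrt2r}$. Lemma~\ref{lem:gap} bounds the gap $\delta(r):=G_2(r)-\EE\phi(\Ex)$ from below.

\begin{theorem}\label{tm:spectral}
Let $d=2$ and $\theta\ge1$. Then the inequality $\|A\|_2\le\theta\|A(x_1\otimes x_2)\|_2$ holds with probability at least $1-\frac2\pi\int_0^{1/\theta}K_0(s)\dd s$.
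\end{theorem}
\begin{proof}
As in~\cite{BK21}, we start from $\|Ax\|_2\ge\|A\|_2|w^Tx|$ for a dominant right singular vector $w$. Given $x_2$, the variable $w^Tx$ is centered normal. Its variance is distributed as $Q=\sum_i\lambda_ig_i^2$ with $\lambda_1\ge\lambda_2\ge\cdots\ge0$ and $\sum_i\lambda_i=1$. It suffices to show $\EE\phi(Q)\le G_2(r)=\EE\phi(g^2)$.

Suppose first that $\lambda_1\le2/3$. Then $\lambda$ is majorized by $(\frac23,\frac13)=\frac13(1,0)+\frac23(\frac12,\frac12)$. We have $\EE(1-3g^2/t)_+\le0.31r$ and $\EE(1-3\Ex/t)_+\le t/6$. Lemma~\ref{lem:convex} and~\eqref{eq:phibar} give
\[
 \EE\phi(Q)\le\tfrac13\EE\bar\phi(g^2)+\tfrac23\EE\bar\phi(\Ex)\le G_2(r)-\tfrac23\delta(r)+0.016\,r .
\]
This is at most $G_2(r)$, because $\delta(r)\ge0.034\,r$.

Now let $\lambda_1\ge2/3$. We show that $\EE\phi(Q)=\int_0^\infty\kappa(q)\PP{Q\le q}\dd q$ does not decrease when mass is moved from some $\lambda_j>0$, $j\ne1$, to $\lambda_1$. This proves the claim, as finitely many such moves lead to $Q=g_1^2$. By~\eqref{eq:ident}, the derivative along the move is
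\[
 2(\lambda_1-\lambda_j)\int_0^\infty\kappa f_{1j}'=2(\lambda_1-\lambda_j)\int_0^\infty\phi''f_{1j}.
\]
Here $f_{1j}$ is the density of a sum $\lambda_1\chi_3^2+R$, with $R\ge0$ independent of the chi-square variable $\chi_3^2$. Hence $f_{1j}=p\,\omega$, where $p(q)=\sqrt q\,e^{-q/(2\lambda_1)}$ and $\omega(q)$ is a positive multiple of $\EE\big[e^{R/(2\lambda_1)}\sqrt{(1-R/q)_+}\big]$. Since $\omega$ is nondecreasing and $\phi''$ changes sign from $-$ to $+$ at $t/3$,
\[
 \int_0^\infty\phi''f_{1j}\ge\omega(t/3)\int_0^\infty\phi''p=\omega(t/3)\int_0^\infty\kappa p'.
\]
With $s=\sqrt{t/\lambda_1}$ and the substitution $q=\sqrt{t\lambda_1}\,e^y$, the last integral becomes a positive multiple of
\[
 \int_{-\infty}^\infty(e^{-y}-s)\,e^{-s\cosh y}\dd y=2\big(K_1(s)-sK_0(s)\big).
\]
The ratio $K_1(s)/K_0(s)$ is the mean of $\cosh y$ under the weight $e^{-s\cosh y}$, so it decreases in $s$. We have $s\le\sqrt{3/2}<1.3$, $K_1(1.3)=0.3725\ldots$ and $K_0(1.3)=0.2782\ldots$. Thus $K_1(s)/K_0(s)>1.3>s$, and the derivative is nonnegative.
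\end{proof}

\subsection{One-sample estimation: Frobenius norm for two factors}

For the Frobenius norm, the problem no longer reduces to a single singular vector. The following theorem shows that the worst case is nevertheless the same.

\begin{theorem}\label{tm:frob}
Let $d=2$ and $\theta\ge2$. Then the inequality $\|A\|_F\le\theta\|A(x_1\otimes x_2)\|_2$ holds with probability at least $1-\frac2\pi\int_0^{1/\theta}K_0(s)\dd s$.
\end{theorem}
\begin{proof}
We have $t\le1/4$. Order the two factors such that $\eps_1\le\eps_2=:\eps$, and set $\lambda=1-\eps$ and $Q=x_2^TB_2x_2$. Lemma~\ref{lem:reduce} with $m=1$ gives $\PP{x^TBx\le t}\le P_1+P_2$, where
\[
 P_1=\PP{g_1^2Q\le t,\ g_1^2\le1},\qquad P_2=\PP{x_2^TCx_2\le t,\ g_1^2>1}.
\]
When $g_1^2=v>1$, the matrix $C$ satisfies
\begin{equation}\label{eq:Cv}
 C\succeq B_2,\qquad\rem(C)\ge\eps,\qquad\trace(C)=1+(v-1)(1-\eps_1)\ge\lambda v+\eps .
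\end{equation}
We will use the decreasing convex function $\mu(y)=\EE(1-yg^2)_+$, for which $\mu(0)=1$ and $\mu(1)=2\varphi(1)<0.484$.

\emph{Case 1: $\eps\le1/2$.} Let $v=g^2$, $\rho=r/\sqrt v$, and $P_0=\PP{Y_2\le t,\ g_1^2\le1,\ g_2^2\le1}$. By symmetry,
\[
 G_2(r)=P_0+2\,\EE[G_1(\rho);\,v>1].
\]
By~\eqref{eq:Cv} and Lemma~\ref{lem:tail} with $a=\lambda v$ and $b=\eps$,
\[
 P_2\le\EE[G_1(\alpha_1\rho);\,v>1],\qquad\sqrt\lambda\,\alpha_1=\mu\big(\eps/(2t)\big)\le\mu(2\eps)\le1-1.032\,\eps .
\]
In $P_1$, inequality~\eqref{eq:onestep} replaces $Q$ by $g_2^2$ if $g_2^2\le1$, and by $\lambda g_2^2+\eps$ otherwise. Hence
\[
 P_1\le P_0+\EE[G_1(\alpha_2\rho);\,v>1],\qquad
 \sqrt\lambda\,\alpha_2=\sqrt{\frac{\lambda}{\lambda+\eps/v}}\le\sqrt{1-\frac\eps v}\le1-\frac\eps{2v}.
\]
On $[0,1/2]$ we have $2\sqrt{1-\eps}\ge2-1.172\,\eps$. The concavity of $G_1$ now yields
\begin{align*}
 P_1+P_2-G_2(r)&\le\EE\big[\rho\,G_1'(\rho)\,(\alpha_1+\alpha_2-2);\,v>1\big]\\
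 &\le\frac{\eps}{\sqrt\lambda}\,\EE\Big[\rho\,G_1'(\rho)\Big(0.14-\frac1{2v}\Big);\,v>1\Big].
\end{align*}
Under the weight $\rho G_1'(\rho)$, the density of $v$ on $(1,\infty)$ is proportional to $v^{-1}e^{-t/(2v)}\cdot e^{-v/2}$. The first factor is decreasing, so the mean of $v$ is at most that for the density proportional to $e^{-v/2}$, which is $3$. By Jensen's inequality, the mean of $1/(2v)$ is at least $1/6>0.14$. This proves $P_1+P_2\le G_2(r)$.

\emph{Case 2: $\eps\ge1/2$.} We use $C\succeq B_2$, Lemma~\ref{lem:tail} with $a=b=1/2$, and $G_1(y)\le\sqrt{2/\pi}\,y$ to obtain
\[
 P_2\le\PP{|g|>1}\PP{Q\le t}\le0.359\,r\,\mu\big(1/(4t)\big).
\]
Next, $P_1=\EE\phi_1(Q)$ with $\phi_1(q)=\phi(\max\{q,t\})$. The function $\phi_1(q)+\varphi(1)(1-q/t)_+$ is convex, and the eigenvalues of $B_2$ are majorized by $(\frac12,\frac12)$. Lemma~\ref{lem:convex} gives
\[
 P_1\le\EE\phi_1(\Ex)+\tfrac12\varphi(1)\,t
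 =G_2(r)-\delta(r)-\EE\big[1-e^{-t/g^2};\,|g|>1\big]+\tfrac12\varphi(1)\,t .
\]
Here $\frac12\varphi(1)<0.121$. The expectation is at least $0.145\,t$, because $1-e^{-y}\ge\frac78y$ for $0\le y\le\frac14$ and $\EE[g^{-2};|g|>1]=2\varphi(1)-\PP{|g|>1}>0.166$. Together with $\delta(r)\ge0.166\,r$, we arrive at
\[
 P_1+P_2-G_2(r)\le r\Big(0.359\,\mu\big(1/(4r^2)\big)-0.024\,r-0.166\Big).
\]
The bracket increases on $(0,1/2]$, since $\frac{\mathsf d}{\mathsf dr}\mu(1/(4r^2))=\frac1{2r^3}\EE[g^2;|g|\le2r]\ge\frac83\varphi(1)$. At $r=1/2$ it is less than $0.174-0.012-0.166<0$.
\end{proof}

The following table compares the failure probabilities for $d=2$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 $\theta$ & Bound~\eqref{eq:bk}, for $\|A\|_2$ & Exact worst case, for $\|A\|_2$ and for $\|A\|_F$\\\hline
 2 & $>1$ & 0.5902\\
 5 & 0.5600 & 0.3483\\
 10 & 0.3211 & 0.2178\\
 20 & 0.1819 & 0.1309\\
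 50 & 0.0842 & 0.0640\\\hline
\end{tabular}
\end{center}
If the maximum of $\|Ax\|_2$ over $k$ independent samples is used, the exact worst case is $G_2(1/\theta)^k$. For $\theta=10$, five samples thus certify the Frobenius norm with probability $99.9\%$, whereas~\eqref{eq:bk} requires seven samples for the smaller spectral norm.

\subsection{One-sample estimation: Higher-order tensors}

We begin with bounds that hold without any restriction.

\begin{theorem}\label{tm:factor}
For all $d\ge1$ and $\theta>0$,
\[
 \PP{\|A\|_F>\theta\|Ax\|_2}\le\sqrt3\,G_d(1/\theta),\qquad
 \PP{\|A\|_2>\theta\|Ax\|_2}\le1.08\,G_d(1/\theta).
\]
\end{theorem}
\begin{proof}
The convex function $\chi(q)=\frac12(3-q/t)_+$ is at least $1$ on $[0,t]$. By Lemma~\ref{lem:convex} and the concavity of $G_d$,
\[
 \PP{x^TBx\le t}\le\EE\chi(Y_d)=\frac1{2t}\int_0^{3t}G_d(\sqrt s)\dd s\le\frac32\,G_d\Big(\frac{2r}{\sqrt3}\Big)\le\sqrt3\,G_d(r).
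\]
For the spectral norm, argue as at the start of the proof of Theorem~\ref{tm:spectral}. The failure probability is at most $\EE\phi(Q)$, where $Q$ is now an SPSD quadratic form in $x_2\otimes\cdots\otimes x_d$ with mean one. By Lemma~\ref{lem:convex} and~\eqref{eq:phibar}, $\EE\phi(Q)\le\EE\bar\phi(Y_{d-1})\le1.08\,G_d(r)$.
\end{proof}

For large $\theta$, both constants can be replaced by $1$.

\begin{theorem}\label{tm:higher}
Let $d\ge3$ and $\ln\theta\ge100(d-1)$. Then the inequality $\|A\|_F\le\theta\|Ax\|_2$ holds with probability at least $1-G_d(1/\theta)$.
\end{theorem}
\begin{proof}
The proof has three parts. We first apply Lemma~\ref{lem:reduce} to $m$ factors and Lemma~\ref{lem:convex} to the others. We then quantify the gain from the last factor, and finally choose $m$.

Set $N=d-1$, $\beta=N/\ln\theta\le1/100$, and $V=\EE[Z_N^{-1};\,Z_N\ge r]$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:Gbound}
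 G_{d-j}(r)\le1.02\,(1.26\beta)^j\,rV,\qquad j=0,\dots,N.
\end{equation}
Order the factors such that $\eps:=\eps_d=\max_j\eps_j$. If $\eps=0$, the claim follows from Lemma~\ref{lem:reduce} with $m=N$ and~\eqref{eq:C2}, so assume $\eps>0$. Let $\eps'=\min\{\eps,1/100\}$. Move mass from the other eigenvalues of $B_d$ to the largest one until they sum to $\eps'$. We write the resulting Gaussian quadratic form as $Q=(1-\eps')g_d^2+R$, where $R$ is independent of $g_1,\dots,g_d$ and $\EE R=\eps'$.

\emph{Part 1.} Let $1\le m<N$ and $Y'=g_{m+1}^2\cdots g_d^2$. We claim that
\begin{equation}\label{eq:part1}
 \PP{x^TBx\le t}\le\PP{Y_NQ\le t,\ \Omega}+\PP{\trace(C)\,Y'\le t,\ \Omega^c}+3(2\beta)^m\,rV .
\end{equation}
For $j\le m$, we use Khintchine's representation of a decreasing density as a mixture of uniform densities. On $\{|g_j|\le1\}$ write $|g_j|=a_jU_j$, where $U_j$ is uniform on $[0,1]$ and independent of $a_j$. The sub-probability law of $a_j$ on $(0,1]$ has density $2y^2\varphi(y)$ and an atom of mass $2\varphi(1)$ at $1$. On $\{|g_j|>1\}$ set $a_j=U_j=1$. Then $\EE a_j^{-1}=2\varphi(0)+\PP{|g|>1}<1.116$. Put $a=a_1\cdots a_m$ and $U=U_1\cdots U_m$.

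Condition on $a_j$ and $\max\{|g_j|,1\}$ for all $j\le m$. Then $U$ is a product of $i\le m$ independent uniform variables, and $C=U^2C'$ with a fixed matrix $C'$. By~\eqref{eq:C1}, $\trace(C')\ge a^2$, and $C'=a^2\bar B$ on $\Omega$.

Let $\psi(q)$ be the conditional probability of $U^2q\le t$. For $q>t$, the function $-\psi'(q)$ is zero if $i=0$ and proportional to $q^{-3/2}\ln^{i-1}(q/t)$ otherwise. Hence $\psi$ is convex on $[q_0,\infty)$ for $q_0=te^{2m/3}$. With $h(q)=(2-q/q_0)_+$, the function $\chi=\max\{\psi,h\}$ coincides with $h$ on $[0,q_0]$ and is therefore convex on $[0,\infty)$. It satisfies $\psi\le\chi\le\psi+h$.

By Lemma~\ref{lem:convex}, the conditional probability $\EE\psi(z^TC'z)$ of $z^TCz\le t$ is at most $\EE\chi(\trace(C')Y')$. On $\Omega$, the same lemma gives the sharper bound $\EE\chi(a^2g_{m+1}^2\cdots g_N^2Q)$. Now insert $\chi\le\psi+h$ and remove the conditioning. The contributions of $\psi$ are the two probabilities in~\eqref{eq:part1}. Using Lemma~\ref{lem:convex} once more on $\Omega$, those of $h$ add up to at most
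\[
 \EE h(a^2Y')\le2\,\EE G_{d-m}\big(\sqrt2\,e^{m/3}r/a\big)\le2\sqrt2\,\big(1.116\,e^{1/3}\big)^mG_{d-m}(r)\le3(2\beta)^m\,rV,
\]
where~\eqref{eq:Gbound} was used. This proves~\eqref{eq:part1}.

\emph{Part 2.} Let $1\le m\le N$ and $\eta=\max\{\eps',r\}\le1/100$. Lemma~\ref{lem:sb}(a) shows $\PP{R\ge\eps'}\ge1-G_1(1)>0.317$. For $s\le\eta$, the density of $(1-\eps')g_d^2$ on $(0,s]$ is at least $0.396/\sqrt s$. Therefore
\[
 \PP{(1-\eps')g_d^2\le s<Q}\ge0.317\cdot0.396\,\frac{\min\{s,\eps'\}}{\sqrt s}\ge\frac{\eps'}{8\eta}\sqrt s .
\]
Apply this with $s=t/Y_N$ on the event $\Omega\cap\{Z_N\ge r/\sqrt\eta\}$. Lemma~\ref{lem:tilt}(b) then gives
\begin{equation}\label{eq:part2}
 \PP{Y_NQ\le t,\ \Omega}\le\PP{(1-\eps')Y_d\le t,\ \Omega}-\Gamma\,rV,\qquad
 \Gamma:=\frac{\eps'}{8\eta}\,\eta^{3\beta/2}e^{-3\beta m}.
\end{equation}

\emph{Part 3.} If $\eps\ge1/100$, we choose $m=1$. Then $\eta=\eps'=1/100$ and $\Gamma>0.11$. On $\Omega^c$ we have $\trace(C)\ge1$. Combining~\eqref{eq:Gbound}--\eqref{eq:part2} gives
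\begin{align*}
 \PP{x^TBx\le t}&\le G_d\big(r/\sqrt{0.99}\big)+G_{d-1}(r)+(0.06-0.11)\,rV\\
 &\le G_d(r)+(0.006+0.013-0.05)\,rV\le G_d(r).
\end{align*}

If $\eps<1/100$, we choose $m=\min\{N,\lceil\frac13\ln(1/\eps)\rceil\}$ and set $\lambda=1-(m+1)\eps\ge0.96$. We claim that
\begin{equation}\label{eq:part3}
 \PP{x^TBx\le t}\le\PP{Y_NQ\le t,\ \Omega}+\PP{\lambda Y_d\le t,\ \Omega^c}+3\eps\,rV .
\end{equation}
For $m<N$, this follows from~\eqref{eq:part1}, \eqref{eq:C2}, and $(2\beta)^m\le e^{-3m}\le\eps$. For $m=N$, it follows directly from Lemma~\ref{lem:reduce}. Indeed, on $\Omega$ we have $C=Y_NB_d$, and $x_d^TB_dx_d$ is distributed as $Q$. On $\Omega^c$, the form $x_d^TCx_d$ is stochastically at least $\|C\|_2\,g_d^2$, and $\|C\|_2\ge\lambda Y_N$ by~\eqref{eq:C2}.

From~\eqref{eq:Gbound}, \eqref{eq:part2} and~\eqref{eq:part3},
\[
 \PP{x^TBx\le t}\le G_d\big(r/\sqrt\lambda\big)+(3\eps-\Gamma)\,rV\le G_d(r)+\big((m+4)\eps-\Gamma\big)\,rV .
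\]
Finally, let $y=\ln(1/\eta)\ge4.6$. Then $m\le y/3+1$. This is clear if $\eta=\eps$, and if $\eta=r$ it follows from $m\le N\le y/100$. Consequently,
\[
 \Gamma/\eps\ge\tfrac18\,e^{0.975y-0.03}\ge y/3+5\ge m+4,
\]
which completes the proof.
\end{proof}

Since $\EE\ln|g|\approx-0.635$, any guarantee at a fixed confidence level needs $\theta$ to grow at least like $1.88^d$. The threshold in Theorem~\ref{tm:higher} is thus of the natural exponential form. Its constant is far too large for computations, for which Theorem~\ref{tm:factor} should be used when $d\ge3$.

\section{Large-sample estimation of the trace}

Let $M\neq0$ be SPSD, let $x^{(1)},\dots,x^{(k)}$ be independent copies of $x$, and consider
\[
 \mathsf{Est}_k=\frac1k\sum_{i=1}^k(x^{(i)})^TMx^{(i)}.
\]
Let $\bar Y$ be the average of $k$ independent copies of $Y_d$, and let $H$ be its distribution function. If $M=ww^T$ for a Kronecker product $w$, then $\mathsf{Est}_k/\trace(M)$ is distributed as $\bar Y$. The next theorem shows that no matrix is much worse. The passage from convex functions to tail probabilities follows Pinelis~\cite{Pin98} and Bentkus~\cite{Ben04}.

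\begin{theorem}\label{tm:trace}
For all $d,k\ge1$ and $\theta>0$, the bound $\trace(M)\le\theta^2\,\mathsf{Est}_k$ holds with probability at least $1-e\,H(\theta^{-2})$. The factor $e$ can be omitted if $\theta/\sqrt k$ lies in the range of Theorem~\ref{tm:frob} or Theorem~\ref{tm:higher}.
\end{theorem}
\begin{proof}
We may assume $\trace(M)=1$. The distribution function of $Y_d$ is concave on $(0,\infty)$ and hence log-concave. A sum of independent variables with log-concave distribution functions again has a log-concave distribution function; this is the convolution theorem for increasing hazard rates~\cite{BMP63}, applied to the negated variables. Thus there is $a>0$ with $H(s)\le H(t)e^{a(s-t)}$ for all $s$. Applying Lemma~\ref{lem:convex} to one sample at a time, we get
\[
 \PP{\mathsf{Est}_k\le t}\le\EE\big(1-a(\mathsf{Est}_k-t)\big)_+\le\EE\big(1-a(\bar Y-t)\big)_+=a\int_0^{t+1/a}H(s)\dd s\le e\,H(t).
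\]
Under the additional assumption, $\PP{x^TMx\le s}\le\PP{Y_d\le s}$ for all $s\le kt$. All terms of $k\,\mathsf{Est}_k$ are nonnegative, so they can be replaced by copies of $Y_d$, one at a time, without decreasing the probability that their sum is at most $kt$.
\end{proof}

In particular, Theorem~\ref{tm:trace} identifies the optimal exponential rate in $k$. For $d=2$ and Gaussian factors, it sharpens the rate in the bound $\exp(-k(1-\theta^{-2})^2/18)$ of~\cite[Theorem 3.1]{BK21}. Unlike that bound, it also tends to zero for fixed $k$ as $\theta\to\infty$.

\section{Conclusions}

For Kronecker products of two Gaussian vectors, we have determined the worst-case failure probability of the norm estimator at every confidence level of practical interest. It is the same for the spectral and the Frobenius norm. For more factors, it is now known exactly for large $\theta$ and up to small absolute constants otherwise.

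The conjecture that~\eqref{eq:main} holds for all $\theta\ge1$ remains open for $d=2$, $1\le\theta<2$, and for $d\ge3$, $\ln\theta<100(d-1)$. It cannot be extended to $\theta<1$, where the failure probability for $A=I$ tends to $1$ as all $n_j\to\infty$. The endpoint $\theta=1$ appears to be delicate. For a unit Kronecker product $w$ and any $c\in(0,1]$, the matrices $B=c\,ww^T+(1-c)I/n$ attain equality there in the same limit.

\appendix
\section{Appendix}

The final inequality in part~(a) of the next lemma is from~\cite{SB03}, and so is the method of proof. We give the argument because we need the additional statements.

\begin{lemma}\label{lem:sb}
Let $Q=\sum_{i=1}^p\lambda_ig_i^2$ with $\lambda_1\ge\cdots\ge\lambda_p>0$, and let $T=\sum_i\lambda_i$.
\begin{itemize}
 \item[(a)] If $0<s\le T$, then $\PP{Q\le s}$ does not decrease when mass is moved from any $\lambda_j$ to $\lambda_1$. In particular, $\PP{Q\le s}\le\PP{g^2\le s/T}$.
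 \item[(b)] If $s\ge T$, then $\PP{Q\le s}\le\PP{g^2\le1+(s-T)/\lambda_1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$, $f_i$, $f_{ij}$ be the densities of $Q$, $Q+2\lambda_i\Ex$, and $Q+2\lambda_i\Ex+2\lambda_j\Ex'$, where $\Ex'$ is an independent copy of $\Ex$. They are smooth on $(0,\infty)$. Comparing Laplace transforms shows that $f=f_i+2\lambda_if_i'$, $f_i=f_{ij}+2\lambda_jf_{ij}'$, and $sf(s)=\sum_i\lambda_if_i(s)$, as well as
\begin{equation}\label{eq:ident}
 \frac{\partial}{\partial\lambda_i}\PP{Q\le s}=-f_i(s),\qquad f_j-f_i=2(\lambda_i-\lambda_j)f_{ij}' .
\end{equation}
Consequently,
\begin{equation}\label{eq:sign}
 (T-s)f(s)=2\sum_i\lambda_i^2f_i'(s).
\end{equation}

Sums of independent gamma variables are self-decomposable, and self-decomposable laws are unimodal~\cite{Yam78}. Hence, if $f_i'(s)>0$, then $f_i$ is nondecreasing on $(-\infty,s]$. It follows that $f_{ij}(s)=\EE f_i(s-2\lambda_j\Ex')<f_i(s)$, that is, $f_{ij}'(s)>0$ for every $j$. If moreover $\lambda_j\ge\lambda_i$, then $f_j(s)\le f_i(s)$ by~\eqref{eq:ident}, and thus $2\lambda_jf_j'(s)\ge2\lambda_if_i'(s)>0$.

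(a) If $s<T$, then~\eqref{eq:sign} gives $f_i'(s)>0$ for some $i$. Hence $f_1'(s)>0$ and $f_{1j}'(s)>0$. By~\eqref{eq:ident}, the derivative of $\PP{Q\le s}$ along the move is $2(\lambda_1-\lambda_j)f_{1j}'(s)\ge0$. The case $s=T$ follows by continuity.

(b) If $s\ge T$, then $f_p'(s)\le0$, since otherwise all terms on the right of~\eqref{eq:sign} would be positive. With $s-T$ held fixed, the derivative of $\PP{Q\le s}$ with respect to $\lambda_p$ is $f(s)-f_p(s)=2\lambda_pf_p'(s)\le0$. Lowering $\lambda_p,\lambda_{p-1},\dots,\lambda_2$ to zero in this order proves the claim.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $y$ be a standard Gaussian vector and let $a>0$, $b\ge0$. If $M$ is SPSD with $\trace(M)\ge a+b\ge t$ and $\rem(M)\ge b$, then
\[
 \PP{y^TMy\le t}\le G_1\Big(\sqrt{t/a}\;\EE\big(1-\tfrac b{2t}g^2\big)_+\Big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sb}(a), we may assume $\rem(M)=b$ and hence $\|M\|_2\ge a$. The probability is then at most $\EE G_1(\sqrt{(t-R)_+/a})$, where $R$ is an SPSD Gaussian quadratic form with mean $b$. Now use the concavity of $G_1$, the inequality $\sqrt{(1-R/t)_+}\le(1-R/(2t))_+$, and Lemma~\ref{lem:convex}.
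\end{proof}

\begin{lemma}\label{lem:gap}
The function $\delta(r)=G_2(r)-1+e^{-\sqrt2r}$ satisfies $\delta(r)\ge0.034\,r$ for $0<r\le1$ and $\delta(r)\ge0.166\,r$ for $0<r\le1/2$.
\end{lemma}
\begin{proof}
We have $\delta(r)=\int_0^\infty\kappa(q)D(q)\dd q$ with $D(q)=\PP{g^2\le q}-\PP{\Ex\le q}$. The derivative $D'(q)=e^{-q}(e^{q/2}/\sqrt{2\pi q}-1)$ has the sign pattern $+,-,+$, and $D$ vanishes at $0$ and $\infty$. So $D$ changes sign exactly once, from $+$ to $-$, at some $q_*$. Therefore
\[
 e^{r^2/(2q_*)}\,\frac{\delta(r)}r=\frac1{\sqrt{2\pi}}\int_0^\infty q^{-3/2}\,e^{r^2(1/q_*-1/q)/2}\,D(q)\dd q
\]
is nonincreasing in $r$. It follows that $\delta(r)/r\ge\delta(r_0)/r_0$ whenever $r\le r_0$ and $\delta(r_0)\ge0$. With Euler's constant $\gamma$, the series of $K_0$ gives
\[
 G_2(r)=\frac2\pi\sum_{j\ge0}\frac{r^{2j+1}}{4^j(j!)^2(2j+1)}\Big(\ln\frac2r-\gamma+\sum_{i=1}^j\frac1i+\frac1{2j+1}\Big).
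\]
All terms are positive for $r\le1$. The first three show $G_2(1)>0.7909$ and $G_2(1/2)>0.5902$, so that $\delta(1)>0.034$ and $\delta(1/2)>0.083$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $N\ge1$, $L=\ln(1/r)>0$, $\beta=N/L\le1/100$, and $V=\EE[Z_N^{-1};\,Z_N\ge r]$.
\begin{itemize}
 \item[(a)] For $0\le j\le N$, it holds that $G_{N+1-j}(r)\le1.02\,(1.26\beta)^j\,rV$.
 \item[(b)] For $1\le m\le N$ and $r\le\eta\le1$, it holds that $\EE[Z_N^{-1};\,\Omega,\ Z_N\ge r/\sqrt\eta]\ge\eta^{3\beta/2}e^{-3\beta m}\,V$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c=\sqrt{2/\pi}$ and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi=-\frac12\ln(2\Ex)$, with positive and negative parts $\xi_\pm$. We have $\PP{\xi\le y}=\exp(-e^{-2y}/2)$ and
\[
 \EE\xi=\tfrac12(\gamma-\ln2)<0,\qquad\EE\xi_+\le\tfrac14,\qquad\EE e^{\xi_-}\le\EE\sqrt{1+2\Ex}\le\sqrt3<e^{3/4}.
\]
The law of $-\ln|g|$, weighted by $|g|^{-1}$, has density $2\varphi(e^{-y})=c\,\PP{\xi\le y}$. It is thus $c$ times the convolution of the law of $\xi$ with Lebesgue measure on $[0,\infty)$. Taking convolution powers gives, for $\ell>0$,
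\[
 V_j(\ell):=\EE\big[Z_j^{-1};\,Z_j\ge e^{-\ell}\big]=\frac{c^j}{j!}\,\EE(\ell-\xi_1-\cdots-\xi_j)_+^j ,
\]
and $V=V_N(L)$. Imposing $|g_i|\le1$ amounts to replacing $\xi_i$ by $(\xi_i)_+$.

Let $S$ be any finite sum of distinct $\xi_i$, and let $j\ge1$. By Chebyshev's association inequality and $\EE S\le0$,
\begin{equation}\label{eq:cheb}
 \EE(\ell-S)_+^j\ge\EE(\ell-S)_+\cdot\EE(\ell-S)_+^{j-1}\ge\ell\,\EE(\ell-S)_+^{j-1},
\end{equation}
where $y_+^0$ is the indicator of $y>0$. In particular, the logarithmic derivative of $\ell\mapsto\EE(\ell-S)_+^j$ is at most $j/\ell$.

(a) For $0\le j\le N$,
\[
 G_{j+1}(r)\le\EE\min\{1,r/Z_j\}=r\,\EE V_j(L+\Ex)\le r\,V_j(L)\,\EE e^{\beta\Ex}\le1.02\,r\,V_j(L).
\]
Jensen's inequality in $\xi_{j+1}$, followed by~\eqref{eq:cheb}, shows $V_{j+1}(L)\ge\frac{cL}{j+1}V_j(L)$. Hence $V_j(L)\le1.26\beta\,V_{j+1}(L)$ for $j<N$, and the claim follows.

(b) Let $\ell=L-\frac12\ln(1/\eta)\ge L/2$ and $\ell_0=\ell-m/4\ge L/3$. The function
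\[
 P(y)=\frac{c^N}{N!}\,\EE(y-\xi_{m+1}-\cdots-\xi_N)_+^N
\]
is convex and increasing, and its logarithmic derivative on $[\ell_0,\infty)$ is at most $3\beta$. By Jensen's inequality, the left-hand side in~(b) is $\EE P\big(\ell-\sum_{i\le m}(\xi_i)_+\big)\ge P(\ell_0)$. On the other hand,
\[
 V=\EE P\Big(L-\sum_{i\le m}\xi_i\Big)\le P(\ell_0)\,e^{3\beta(L-\ell_0)}\big(\EE e^{3\beta\xi_-}\big)^m\le P(\ell_0)\,e^{3\beta(L-\ell+m)}.
\]
Since $e^{-3\beta(L-\ell)}=\eta^{3\beta/2}$, this proves the claim.
\end{proof}

\end{document}
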